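\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}{\mathsf{v}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\wt}{wt}

\title[A short construction for prescribed lengths of factorizations]{A short construction of integer-valued polynomials on discrete valuation domains with prescribed lengths of factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Mathematics subject classification.} primary 13F20, 13A05; secondary 13F05, 11C08}
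\thanks{\textit{Key words.} integer-valued polynomials, sets of lengths, discrete valuation domains, Krull domains}

\begin{document}

\begin{abstract}
Let $V$ be a discrete valuation domain with finite residue field. Given integers $1<n_1\leq\ldots\leq n_k$, we write down an element of $\Int(V)$ with exactly $k$ essentially different factorizations, of lengths $n_1,\ldots,n_k$. Such elements were shown to exist by Fadinger, Frisch and Windisch under a hypothesis on the quotient field, and by Fadinger and Windisch in general. Our proof replaces their combinatorics of $k$-dimensional arrays by one linear inequality. It needs only Eisenstein's criterion and unique factorization of polynomials over a field. A linear change of variable extends the result to all Krull domains with a height-one prime ideal of finite index.
\end{abstract}

\maketitle

\section{Introduction}

How far an integral domain is from having unique factorization can be measured by the lengths of the factorizations of its elements. In a Krull domain, these lengths are controlled by the class group and the classes that contain prime divisors, see~\cite{GHK}. The ring
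\[\Int(D)=\{f\in K[X]\mid f(D)\subseteq D\}\]
of integer-valued polynomials on a domain $D$ with quotient field $K$ need not be a Krull domain even if $D$ is one, and its lengths have mostly been studied by direct constructions.

Cahen and Chabert~\cite{elasticity} proved that $\Int(\Z)$ has infinite elasticity, and Chapman and McClain~\cite{ChapmanMcClain} that it is fully elastic. Frisch~\cite{Frisch} then showed that both the number of factorizations of an element of $\Int(\Z)$ and their lengths $>1$ can be prescribed at will. Frisch, Nakato and Rissner~\cite{FNR} did the same over Dedekind domains with infinitely many maximal ideals, all of finite index. These two constructions need a residue field that is large in terms of the given lengths.

A discrete valuation domain offers no such choice of residue field. Cahen, Fontana, Frisch and Glaz~\cite[Problem 39]{open} asked for a description of factorizations in this local case. For lengths, the answer is the following.

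\begin{theorem*}
Let $V$ be a discrete valuation domain whose residue field is finite, and let $k\geq 1$ and $1<n_1\leq\ldots\leq n_k$ be integers. Then some $H\in\Int(V)$ has exactly $k$ essentially different factorizations in $\Int(V)$, and their lengths are $n_1,\ldots,n_k$.
\end{theorem*}

This is the main theorem of Fadinger, Frisch and Windisch~\cite{FFW}, who assume in addition that the quotient field has a valuation ring independent of $V$ with principal maximal ideal or finite residue field. Fadinger and Windisch~\cite{FW} removed that assumption and treated, more generally, Krull domains with a prime element of finite index. These are the two proofs known to us, and they have the same combinatorial core. A structure lemma on subsets of an $n_1\times\ldots\times n_k$ grid, an induction on $k$ and a general position argument produce arrays of integers whose partial sums agree only along unions of parallel hyperplanes. Every entry of every array then becomes an irreducible factor of $H$ in $K[X]$.

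We give a proof that needs none of this. The polynomial $H$ is given by the explicit formula~\eqref{eq:H}. In each of its factorizations, one factor carries the entire denominator. Each of the other factors has a weight, and together they form a maximal packing of a knapsack of capacity $2n_k-2$. There are $k$ large items, no two of which fit together, and the $i$-th of them leaves room for $n_i-2$ copies of an item of weight one. So there are $k$ factorizations, of lengths $1+1+(n_i-2)=n_i$.

The simplification costs no generality. By a change of variable we obtain the following statement, which contains the results on prescribed lengths in \cite{Frisch,FNR,FFW,FW} and does not require the prime ideal to be principal.

\begin{corollary*}
The theorem remains true if $V$ is replaced by any Krull domain that has a height-one prime ideal of finite index.
\end{corollary*}

Several ingredients come from earlier work. Letting a single factor carry the denominator is the strategy of Frisch~\cite[Lemma 4 and Theorem 9]{Frisch}, whose denominator is a prime. To keep a prime power in one piece, we evaluate at points where only one factor of the numerator is a non-unit. This is the argument with quintessential factors of Frisch and Nakato~\cite{graph}, which Nakato and Rissner~\cite{power} apply in a closely related way. The encoding of integers as valuations on residue classes is used in~\cite{FFW}. Lemma~\ref{lemma:blocks} is a two-term variant of the construction in~\cite[Section 3]{FW}, where irreducibility is likewise derived from the valuation of $V$ itself. The packings in Lemma~\ref{lemma:knapsack} are modelled on the independent sets of a threshold graph in the sense of Chv\'atal and Hammer~\cite{threshold}. Our contribution is the reduction of the theorem to this one knapsack.

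\section{Preliminaries}

\textbf{Factorizations.} A non-zero non-unit of an integral domain is \textit{irreducible} if it is not a product of two non-units. A \textit{factorization} of \textit{length} $\ell$ expresses an element as a product of $\ell$ irreducibles. Two factorizations are \textit{essentially the same} if they agree up to the order of the factors and multiplication of the factors by units, and \textit{essentially different} if they do not. See~\cite{GHK} for the general theory.

\medskip

\textbf{Discrete valuation domains.} Throughout, $V$ is a discrete valuation domain (DVR) with quotient field $K$, prime element $\pi$ and finite residue field $V/\pi V$. Its valuation $\val$ is normalized by $\val(\pi)=1$, and $\val(0)=\infty$. Thus $V$ is the disjoint union of $\pi V$ and the group of units $V^\times$. Recall that $\val(a+b)=\min\{\val(a),\val(b)\}$ whenever $\val(a)\neq\val(b)$.

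\medskip

\textbf{Integer-valued polynomials.} The standard reference is~\cite{CahenChabert}. We have $V[X]\subseteq\Int(V)\subseteq K[X]$, and the units of $\Int(V)$ are those of $V$.

\begin{remark}\label{remark:units}
If $H\in\Int(V)$ takes a unit value at some $a\in V$, then so does every divisor of $H$ in $\Int(V)$. In particular, the constant divisors of $H$ are units. Hence, if such an $H$ is irreducible in $K[X]$, it is irreducible in $\Int(V)$.
\end{remark}

\section{Irreducible building blocks}

We need irreducible polynomials whose values have a given valuation on one residue class and are units elsewhere.

\begin{lemma}\label{lemma:blocks}
Let $w$ be a positive integer and $r,c\in V$ with $\val(c)=w$. Then $f=(X-r)^{w+1}-c$ is irreducible in $K[X]$, and for $a\in V$,
\[\val(f(a))=\begin{cases} w&\text{if } a\in r+\pi V,\\ 0&\text{otherwise.}\end{cases}\]
\end{lemma}

\begin{proof}
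Let $\alpha$ be a root of $f$ in an algebraic closure of $K$. Then $\beta=\pi/(\alpha-r)$ is a root of the Eisenstein polynomial $X^{w+1}-\pi^{w+1}/c$. So $K(\alpha)=K(\beta)$ has degree $w+1$ over $K$, and $f$ is irreducible. The formula holds because $\val((a-r)^{w+1})$ exceeds $w$ if $a\in r+\pi V$ and is $0$ otherwise.
\end{proof}

\section{A combinatorial lemma}

The next lemma is all the combinatorics that we use.

\begin{lemma}\label{lemma:knapsack}
Let $1<n_1\leq\ldots\leq n_k=n$ be integers and $w_i=2n-n_i$. Order the pairs $(j,I)$ with $j\in\{0,\ldots,n-2\}$ and $I\subseteq\{1,\ldots,k\}$ componentwise. Among the pairs satisfying
\[j+\sum_{i\in I}w_i\leq 2n-2,\]
the maximal ones are precisely $(n_i-2,\{i\})$ for $i=1,\ldots,k$.
\end{lemma}

\begin{proof}
Since every $w_i\geq n$, the inequality forces $|I|\leq 1$. For $I=\{i\}$ it reads $j\leq n_i-2$. Finally, every pair $(j,\emptyset)$ lies below $(n_k-2,\{k\})$.
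\end{proof}

\section{Prescribed lengths of factorizations over a DVR}

\begin{theorem}\label{theorem:main}
Let $V$ be a DVR with finite residue field, and let $k\geq1$ and $1<n_1\leq\ldots\leq n_k$ be integers. Then some $H\in\Int(V)$ with $H(1)\in V^\times$ has exactly $k$ essentially different factorizations in $\Int(V)$, and their lengths are $n_1,\ldots,n_k$.
\end{theorem}

\begin{proof}
For $k=1$ take $H=X^{n_1}$. By Remark~\ref{remark:units}, $X$ is irreducible and every divisor of $H$ is associated to a power of $X$, so $X\cdots X$ is the only factorization.

Now let $k\geq2$, and put
\[n=n_k,\qquad w_i=2n-n_i,\qquad e=w_1+\ldots+w_{k-1}>0.\]
Choose distinct $c_1,\ldots,c_k\in V$ with $\val(c_i)=w_i$, for instance $c_i=\pi^{w_i}(1+\pi^i)$. Let $R$ be a system of representatives of the non-zero residue classes of $V$. It is finite and non-empty. For $1\leq i\leq k$ and $r\in R$ set
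\[F_i=X^{w_i+1}-c_i,\qquad G_r=(X-r)^{e+1}-\pi^e,\]
and define
\begin{equation}\label{eq:H}
H=FG,\qquad\text{where}\quad F=X^{n-2}F_1\cdots F_k\quad\text{and}\quad G=\frac{1}{\pi^e}\prod_{r\in R}G_r.
\end{equation}
By Lemma~\ref{lemma:blocks}, the monic polynomials $X$, $F_i$, $G_r$ are irreducible in $K[X]$, and $G_r$ is the only one among them whose value at $r$ is a non-unit. As the $c_i$ are distinct, these polynomials are pairwise distinct.

The monic divisors of $F$ in $K[X]$ are therefore the polynomials
\[f=X^j\prod_{i\in I}F_i\in V[X]\qquad(0\leq j\leq n-2,\ I\subseteq\{1,\ldots,k\}).\]
Give such an $f$ the \textit{weight} $\wt(f)=j+\sum_{i\in I}w_i$, and call it \textit{light} if $\wt(f)\leq 2n-2$. Since $w_k=n$, we have $\wt(F)=e+2n-2$.

\medskip

\textbf{Step 1.} \textit{For a monic divisor $f$ of $F$, we have $H/f\in\Int(V)$ if and only if $f$ is light.}

We apply Lemma~\ref{lemma:blocks} to the factors of $H/f=(F/f)\,G$. On $V^\times$, both $F/f$ and $G$ take unit values. For $a\in\pi V$ we have $\val(G(a))=-e$, and so
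\[\val\big((H/f)(a)\big)\geq\wt(F/f)-e=2n-2-\wt(f),\]
with equality at $a=\pi$. This proves the claim. The case $f=1$ shows that $H\in\Int(V)$ and that $H$ takes unit values on $V^\times$.

\medskip

\textbf{Step 2.} \textit{Every divisor $h$ of $H$ in $\Int(V)$ is associated either to a monic divisor of $F$, or to $H/f$ for a light $f$.}

Write $h=b\,g\prod_{r\in S}G_r$, where $b\in K^\times$, $g$ is a monic divisor of $F$, and $S\subseteq R$. For every $r\in R$, Remark~\ref{remark:units} gives
\[0=\val(h(r))=\begin{cases}\val(b)+e&\text{if } r\in S,\\ \val(b)&\text{if } r\notin S.\end{cases}\]
Since $e>0$, only one of the two cases can occur. So either $S=\emptyset$ and $h$ is associated to $g$, or $S=R$ and $h$ is associated to $gG=H/f$ with $f=F/g$. In the latter case $f$ is light by Step~1.

\medskip

\textbf{Step 3.} \textit{The factorizations of $H$.}

Each $G_r$ divides $H$ exactly once in $K[X]$. Hence every decomposition of $H$ in $\Int(V)$ has exactly one factor of the second kind in Step~2. Up to order and units, the decompositions of $H$ into non-units are thus precisely
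\begin{equation}\label{eq:decomposition}
H=g_1\cdots g_m\cdot\frac{H}{f},
\end{equation}
where $m\geq0$, the $g_\mu$ are non-constant monic divisors of $F$, and $f=g_1\cdots g_m$ is light.

By Remark~\ref{remark:units}, $g_\mu$ is irreducible in $\Int(V)$ if and only if it is one of $X,F_1,\ldots,F_k$. A splitting of $H/f$ into two non-units refines~\eqref{eq:decomposition} to another decomposition of the same form. So $H/f$ is reducible if and only if it can be written as $g\cdot H/(fg)$ with $g$ non-constant and $fg$ light.

It follows that the essentially different factorizations of $H$ correspond bijectively to the light $f$ that are maximal with respect to divisibility in $K[X]$. By Lemma~\ref{lemma:knapsack}, these are the $k$ distinct monic polynomials $X^{n_i-2}F_i$. The factorizations of $H$ are therefore
\[H=\underbrace{X\cdots X}_{n_i-2}\cdot\,F_i\cdot\frac{H}{X^{n_i-2}F_i}\qquad(i=1,\ldots,k),\]
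and the $i$-th of them has length $n_i$.
\end{proof}

\begin{example}
Let $V$ be $\Z_{(2)}$ or its completion, and $(n_1,n_2)=(2,3)$. Then $w_1=e=4$ and $w_2=3$. With $\pi=2$, $c_1=16$, $c_2=8$ and $R=\{1\}$, the two factorizations are
\begin{align*}
H&=(X^5-16)\cdot\frac{X(X^4-8)\big((X-1)^5-16\big)}{16}\\
&=X\cdot(X^4-8)\cdot\frac{(X^5-16)\big((X-1)^5-16\big)}{16}.
\end{align*}
\end{example}

\begin{remark}
Let $q=|V/\pi V|$. As $e\leq(k-1)(2n_k-2)$, the polynomial $F$ and each of the $q-1$ polynomials $G_r$ have degree less than $2kn_k$. Hence $\deg H<2qkn_k$. For $k\geq2$, the polynomials of~\cite{FFW} and~\cite{FW} have at least $2n_1\cdots n_k$ distinct irreducible factors in $K[X]$, whereas $H$ has at most $k+q$.
\end{remark}

We finish with the passage to a Krull domain $D$ with quotient field $K$. Only the defining properties are needed: as $Q$ ranges over the height-one primes of $D$, each $D_Q$ is a DVR, $D=\bigcap_Q D_Q$, and every element of $K$ lies in all but finitely many $D_Q$.

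\begin{corollary}
Let $D$ be a Krull domain with a height-one prime ideal $P$ of finite index, and let $k\geq1$ and $1<n_1\leq\ldots\leq n_k$ be integers. Then some element of $\Int(D)$ has exactly $k$ essentially different factorizations in $\Int(D)$, and their lengths are $n_1,\ldots,n_k$.
\end{corollary}

\begin{proof}
The finite domain $D/P$ is a field. So $V=D_P$ is a DVR with residue field $D/P$, and $D\to V/P^mV$ is surjective for every $m$, that is, $D$ is dense in $V$. Take $H\in\Int(V)$ as in Theorem~\ref{theorem:main}, scaled by a unit so that $H(1)=1$.

For $s\in D\setminus P$, the substitution $X\mapsto1+sX$ is an automorphism of $\Int(V)$, so $H_s=H(1+sX)$ also has the required factorizations in $\Int(V)$. Let $T_s$ be the finite set of divisors of $H_s$ in $K[X]$ with constant term $1$. Then $T_s=\{g(sX)\mid g\in T_1\}$. Only finitely many height-one primes $Q\neq P$ satisfy $T_1\not\subseteq D_Q[X]$, and each of them contains an element outside $P$. Taking for $s$ a high power of the product of these elements, we get $T_s\subseteq D_Q[X]$ for all height-one primes $Q\neq P$. For $g\in T_s$ this gives
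\[g\in\Int(D)\iff g(D)\subseteq V\iff g\in\Int(V),\]
where the second equivalence follows from density and the continuity of $g$. Let $T=T_s\cap\Int(D)=T_s\cap\Int(V)$, and note that $H_s\in T$.

In either ring, a divisor $h$ of an element of $T$ takes a unit value at $0$, so it is associated to exactly one element of $T$, namely $h/h(0)$. Thus, in either ring, an element of $T\setminus\{1\}$ is irreducible if and only if it is not a product of two elements of $T\setminus\{1\}$. The essentially different factorizations of $H_s$ are the multisets of such irreducibles with product $H_s$. They are therefore the same in $\Int(D)$ as in $\Int(V)$.
\end{proof}

\end{document}
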